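\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rg}{\overset{g}{R}}

\begin{document}
\title{Vector-tensor theories in metric-affine geometry beyond quadratic order\\
and the coupling of Proca-Nuevo to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector-tensor theories in metric-affine geometry that are fully nonlinear in the first derivative of the vector field.
We first reduce the degeneracy condition to an explicit $8\times8$ determinant, without solving for the connection.
This extends the known quadratic results to all orders and uncovers a branch that had been missed.
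We then consider extended Proca-Nuevo theory, where only the operator linear in the square-root tensor was known to keep the constraint in the presence of dynamical gravity.
We construct, in closed form, a projective-invariant completion of all its operators up to the quadratic ones, with five arbitrary coefficient functions.
The completion is exactly degenerate at finite Planck mass.
Finally, we prove that no counterterm built from the vector field, its first derivative, torsion and non-metricity can rescue the cubic operators.
This determines which extended Proca-Nuevo theories can be coupled to gravity in this setting.
\end{abstract}
\maketitle

\section{Introduction}

General relativity can be modified by changing its geometry or by adding fields.
Metric-affine geometry~\cite{Hehl} does the former, by treating the connection as independent of the metric.
A massive vector field is one of the simplest choices for the latter.
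In either case the first requirement is that no Ostrogradsky ghost appears, which is ensured by the degeneracy of the kinetic matrix~\cite{LN}.

In the metric formalism, the standard degenerate vector-tensor theory is generalized Proca~\cite{Tasinato,Heisenberg}.
All degenerate theories quadratic in the derivative of the vector were classified in Ref.~\cite{KNY}.
The metric-affine formalism was investigated by Ikeda~\cite{Ikeda}, following the scalar-tensor analysis of Aoki and Shimada~\cite{AS1,AS2}.
He found that a projective-invariant Lagrangian built with the epsilon tensor is automatically degenerate, whereas projective invariance alone is not enough.
His method requires the explicit solution for the connection, and so it stops at quadratic order.

Beyond quadratic order the constraint can be realized in a new way.
Proca-Nuevo~\cite{PN} and its extension (EPN)~\cite{EPN} are built from a matrix square root, and the null vector of their kinetic matrix depends on the derivative of the field.
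They are degenerate on any fixed background.
With a dynamical metric, Ref.~\cite{EPN} showed that the operator linear in the square root keeps the constraint.
The quadratic and cubic operators lose it, even with the non-minimal couplings suggested by generalized Proca.
A full covariantization was left as an open problem there.
To our knowledge it has remained open, and recent cosmological work continues to use the partial covariantization of that paper~\cite{Kavya}.

In this paper we obtain three results.
The first is a necessary and sufficient condition for degeneracy in the metric-affine formalism, valid to all orders (Theorem~\ref{th:crit}).
The second, our main result, is an exactly degenerate coupling of EPN to gravity that includes the quadratic operators (Theorem~\ref{th:exist}).
The third shows that the cubic operators admit no coupling of this kind (Theorem~\ref{th:nogo}).

Section~\ref{sec:pre} fixes the notation and reviews degeneracy and EPN.
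Section~\ref{sec:crit} derives the general condition and compares it with Ref.~\cite{Ikeda}.
Section~\ref{sec:PN} treats Proca-Nuevo, and Sec.~\ref{sec:concl} concludes.
The algebraic identities used in the proofs are derived in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Geometrical quantities and notation}

We work in four dimensions with signature $(-,+,+,+)$ and follow the conventions of Ref.~\cite{Ikeda}.
The derivative $\nabla_a$ uses the general connection and $D_a$ the Levi-Civita one; $R$ and $\Rg$ are their Ricci scalars.
We split the distortion tensor as $\kappa_{bac}=C_{abc}+N_{abc}$.
The contorsion $C$ is antisymmetric in the last two indices, and $N$, which is half the non-metricity, is symmetric in them.
A projective transformation shifts $N_{abc}$ by $\xi_ag_{bc}$.
Up to a divergence,
\begin{align}
R=\Rg+\cQ(C)+N^a{}_{ac}N_b{}^{bc}-N_{abc}N^{bac},\qquad
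\cQ(C)\coloneqq C_{abc}C^{bac}-C^a{}_{ac}C_b{}^{bc}. \label{eq:R}
\end{align}
For the vector field we define $X\coloneqq-A^2/2$ and
\begin{gather}
u_{ab}\coloneqq D_aA_b,\qquad F_{ab}\coloneqq u_{ab}-u_{ba},\qquad y_a\coloneqq u_{ab}A^b=-\partial_aX,\\
\cA_{ab}\coloneqq\tfrac12\left(\nabla_aA_b+g_{bc}\nabla_aA^c\right)=u_{ab}+C_{abc}A^c .
\end{gather}
Then $\nabla_aA_b=\cA_{ab}-N_{abc}A^c$.
The tensor $\cA$ is projective invariant, while $F$ and $y$ do not involve the connection.

Rank-two tensors are treated as matrices, with all contractions made by $g$.
We write $B_s$ for the symmetric part of $B$, and
\begin{align}
xBx'\coloneqq x^aB_{ab}x'^b,\qquad B\cdot B'\coloneqq B^{ab}B'_{ab},\qquad
\langle B,B'\rangle\coloneqq B\cdot B'-\tfrac12\tr B\tr B' .
\end{align}
The $n$th elementary symmetric polynomial of a matrix is denoted by $e_n$.

\subsection{Kinetic matrix and degeneracy}\label{sec:kin}

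Consider a theory in the metric formalism,
\begin{align}
L=\frac{M^2}{2}\Rg+U(A,u), \label{eq:metric}
\end{align}
with the Einstein-Hilbert term written in its first-order form.
Let $t_a$ be normal to a spacelike foliation.
The kinetic matrix is the second variation of $L$ under $\delta(\partial_cg_{ab})=2t_cH_{ab}$ and $\delta(\partial_aA_b)=t_av_b$.
As a quadratic form it reads
\begin{align}
\cK_t=-M^2H\cdot\cG_tH+U''(\delta u,\delta u),\qquad \delta u=t\otimes v+Z_tH, \label{eq:K}
\end{align}
where primes on $U$ denote derivatives with respect to $u$, and
\begin{align}
\cG_tH&\coloneqq t^2H-t\otimes Ht-Ht\otimes t+(\tr H)\,t\otimes t+(tHt-t^2\tr H)\,g,\\
Z_tH&\coloneqq (t\cdot A)H-t\otimes HA-HA\otimes t .
\end{align}
On symmetric matrices the adjoint of $Z_t$ is
\begin{align}
J_tS\coloneqq (t\cdot A)S-A\otimes St-St\otimes A .
\end{align}
Hence $(H,v)$ is a null direction of $\cK_t$ if and only if $P\coloneqq\delta(\partial U/\partial u)$ obeys
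\begin{align}
t^aP_{ab}=0,\qquad M^2\cG_tH=J_tP_s . \label{eq:null}
\end{align}
Diffeomorphism invariance supplies four null directions, $H=t\otimes\xi+\xi\otimes t$ and $v=2(\xi\cdot A)t$, all with $\delta u=0$.
We call a theory \emph{degenerate} if it has a further null direction for every timelike $t$.
This is the criterion used in Refs.~\cite{KNY,Ikeda,EPN}.

Degeneracy removes a whole degree of freedom, by the argument from Lorentz invariance given in Ref.~\cite{CKR} (see also Ref.~\cite{Half}).
Suppose that $\cK_t$ has constant rank, and let $\Phi$ be the primary constraint belonging to a null vector $\xi$.
Differentiating $\Phi=0$ with respect to the spatial gradients of the fields gives
\begin{align}
\{\Phi[f_1],\Phi[f_2]\}\approx-\frac12\int d^3x\,
\frac{\partial\cK_t}{\partial t_i}(\xi,\xi)\,(f_1\partial_if_2-f_2\partial_if_1).
\end{align}
The right-hand side vanishes, as one sees by differentiating $\cK_t(\xi(t),\xi(t))=0$ with respect to $t_i$ and using $\cK_t\xi=0$.
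Thus $\Phi$ either generates a secondary constraint or is first class.
Together with the eight first-class constraints of diffeomorphism invariance, this leaves at most $(28-16-2)/2=5$ degrees of freedom.

\subsection{Extended Proca-Nuevo theory}\label{sec:EPN}

We set the interaction scale to one and use the polar decomposition
\begin{align}
g+u=\cX W,\qquad \cX=\cX^T=\sqrt{(g+u)(g+u)^T},\qquad W\in SO(1,3), \label{eq:polar}
\end{align}
on the branch connected to $u=0$.
In flat spacetime the EPN Lagrangian~\cite{EPN} can be written as
\begin{align}
U_{\rm EPN}=\beta_0+\sum_{n=1}^3\left[\beta_n\,e_n(\cX)+d_n\,e_n(u)\right], \label{eq:EPN}
\end{align}
where $\beta_n$ and $d_n$ are arbitrary functions of $X$.
The original operators $e_n(\cX-g)$ are linear combinations of these.
The quartic ones are redundant, because $\det\cX=\det(g+u)$ and $d_4(X)e_4(u)$ is a total derivative.
We assume that $\beta_1$, $\beta_2$ and $\beta_3$ do not all vanish, since otherwise the square root is absent.

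As in the vielbein form of massive gravity~\cite{HR}, $W$ can be regarded as an auxiliary field: the function $e_n((g+u)W^T)$ is stationary at the value~\eqref{eq:polar}.
It follows that
\begin{align}
\partial e_n(\cX)/\partial u=e_n'(\cX)\,W. \label{eq:grad}
\end{align}
The variation $\delta u=t\otimes tW$ leaves $W$ fixed and shifts $\cX$ by $t\otimes t$.
The antisymmetry of $e_n$ then gives $t^aP_{ab}=0$, so that $v=tW$ is the null vector in flat spacetime~\cite{PN}.

\section{Degeneracy to all orders in the metric-affine formalism}\label{sec:crit}

\subsection{Reduction of the kinetic matrix}\label{sec:reduction}

We start from
\begin{align}
L=G_4(X)R+f(X)G^{ab}A_aA_b+U(A,\cA,N), \label{eq:MA}
\end{align}
where $G^{ab}$ is the Einstein tensor defined through the double dual of the curvature, and $U$ is an arbitrary scalar.
This contains both projective-invariant Lagrangians of Ref.~\cite{Ikeda}.
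We assume that $G_4>0$ and $G_4+fX>0$.
We also assume that the algebraic equations for $N$ and $C$ are nondegenerate, apart from the projective mode.

The non-minimal couplings can be removed.
Take an orthonormal coframe with $e^\parallel$ along $A$ and $e^i$ orthogonal to it.
Both curvature terms contain only the antisymmetric part of the curvature two-form.
This part is the curvature of the Lorentz connection $\omega$ plus a term quadratic in $N$, and it enters as
\begin{align}
2G_4\,R^{\parallel i}{}_{\parallel i}+(G_4+fX)\,R^{ij}{}_{ij}.
\end{align}
Now rescale $e^\parallel$ by $\mu_\parallel$ and $e^i$ by $\mu_\perp$, where
\begin{align}
\mu_\perp^2=2G_4/M^2,\qquad \mu_\parallel\mu_\perp=2(G_4+fX)/M^2, \label{eq:rescale}
\end{align}
keeping $\omega$ and the frame components of $A$ fixed.
The curvature terms become the Einstein-Hilbert term of the new coframe.
In $U$, apart from the volume factor, the only change is that the derivative index of $\cA$ and $N$ is multiplied by $\mu_\perp g+(\mu_\parallel-\mu_\perp)A\otimes A/A^2$.
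This matrix is regular also at $A^2=0$.
After integrating out $N$ we are left with
\begin{align}
L=\frac{M^2}{2}\left[\Rg+\cQ(C)\right]+U(A,\cA), \label{eq:EC}
\end{align}
for a new function $U$.
Integrating out $C$ as well gives a theory of the form~\eqref{eq:metric}.
Its degeneracy can be decided without performing this last step.

\begin{theorem}\label{th:crit}
Let $A_\perp\neq0$ be the part of $A$ orthogonal to the timelike vector $t$, and let $z$ be the unit vector along it.
Let $\zeta$ be a vector, and $\sigma$ a symmetric traceless matrix, in the plane orthogonal to $t$ and $A$.
The number of non-gauge null directions of the theory~\eqref{eq:EC} equals the nullity of the $8\times8$ form
\begin{align}
\cK_t^{\rm red}=\frac{M^2}{A_\perp^2}\left(\sigma\cdot\sigma+2\,\zeta\cdot\zeta\right)+U''(\delta\cA,\delta\cA),
\qquad \delta\cA=t\otimes v+z\otimes\zeta+\sigma. \label{eq:Kred}
\end{align}
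In particular, the theory is degenerate if and only if $\det\cK_t^{\rm red}=0$ for all such $t$.
\end{theorem}

\emph{Proof.}
Keeping $\delta C$ as a variable does not change the nullity, because the equation for $C$ is nondegenerate.
Define $\omega^H_{abc}=H_{ab}t_c-H_{ac}t_b$ and $\varpi=\delta C+\omega^H$.
Direct contraction gives $\cQ(\omega^H)=H\cdot\cG_tH$, so that
\begin{align}
\cK_t=M^2\left[\cQ(\varpi)-2\cQ(\varpi,\omega^H)\right]+U''(\delta\cA,\delta\cA),\qquad
\delta\cA_{ab}=t_a(v-HA)_b+\varpi_{abc}A^c .
\end{align}
Choose an orthonormal frame with $t_a=\delta_a^0$, and set $k_{ij}=\varpi_{ij0}$ and $w_k=\varpi_{iik}$.
The square bracket equals
\begin{align}
2(k_{ij}-\delta_{ij}k_{ll})H_{ij}+2\varpi_{0ij}k_{ij}-2(\varpi_{0i0}-H_{0i})w_i
-k_{ij}k_{ji}+k_{ll}^2+\varpi_{ijk}\varpi_{jik}-w_iw_i .
\end{align}
The row $\delta\cA_{0b}$ can be renamed $v_b$.
The variables $H_{ij}$, $\varpi_{0ij}$ and $\varpi_{0i0}-H_{0i}$ then occur only in the first three terms, and the four gauge variables $H_{0a}$ drop out.
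The former are Lagrange multipliers that impose $k_{ij}=w_i=0$, and removing them together with $k_{ij}$ and $w_i$ preserves the nullity.
What remains is $\varpi_{ijk}=s_{il}\epsilon_{ljk}$ with $s$ symmetric, and
\begin{align}
\cK_t=M^2\left(s_{ij}s_{ij}-s_{ll}^2\right)+U''(\delta\cA,\delta\cA),\qquad
\delta\cA_{0b}=v_b,\quad \delta\cA_{i0}=0,\quad \delta\cA_{ij}=s_{il}\epsilon_{ljk}A_k. \label{eq:Ks}
\end{align}
Take $z$ as the third axis.
The component $s_{33}$ is absent from $\delta\cA$, so it is one more multiplier, which imposes $s_{11}+s_{22}=0$.
The other four components of $s$ give $\sigma$ and $\zeta$, with $\sigma\cdot\sigma=2A_\perp^2(s_{11}^2+s_{12}^2)$ and $\zeta\cdot\zeta=A_\perp^2(s_{13}^2+s_{23}^2)$.
This is Eq.~\eqref{eq:Kred}. \hfill$\square$

\subsection{Lagrangians built with the epsilon tensor}

Let $U$ in Eq.~\eqref{eq:MA} be any projective-invariant function of $A_a$ and $\nabla_aA_b$.
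It is then invariant under $\cA\to\cA+\xi\otimes A$ at fixed $N$.
This property survives both the rescaling~\eqref{eq:rescale} and the elimination of $N$.
Therefore $v=A$, $\zeta=\sigma=0$ is a null direction, and \emph{every such theory is degenerate}.
This includes the epsilon-tensor Lagrangian of Ref.~\cite{Ikeda} and all its higher-order analogues, such as the quintic Galileon.
For a scalar field, the same symmetry was shown in Ref.~\cite{AS2} to give degeneracy in the unitary gauge.

The epsilon-tensor terms are invariant under $\cA\to\cA+A\otimes\xi$ as well.
For $t\propto A$, Eq.~\eqref{eq:Ks} then shows that all four components of $v$ are null directions.
On a cosmological background these theories thus have no kinetic term for the transverse vector modes.

\subsection{Lagrangians built from the projective-invariant derivative}

Next take $f=0$ and $U=Q_1(\tr\cA)^2+Q_2\tr(\cA^2)+Q_3\,\cA\cdot\cA$, plus terms of lower order in $\cA$, as in Sec.~IV\,B of Ref.~\cite{Ikeda}.
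Equation~\eqref{eq:Kred} gives at once
\begin{align}
\cK_t^{\rm red}\propto(Q_1+Q_2+Q_3)\,v_0^2-Q_3\,v_iv_i
+\left(\frac{G_4}{A_\perp^2}+Q_2+Q_3\right)\sigma\cdot\sigma
+\left(\frac{2G_4}{A_\perp^2}+Q_3\right)\zeta\cdot\zeta .
\end{align}
The last two coefficients cannot vanish for all $t$.
The theory is therefore degenerate if and only if
\begin{align}
Q_3\,(Q_1+Q_2+Q_3)=0. \label{eq:Qcond}
\end{align}
Reference~\cite{Ikeda} reports only the branch $Q_3=0$, on which the spatial components of $A$ have no kinetic term.
The Proca-like theories lie on the other branch.
As a check, the coefficients listed in the appendix of that paper give $\alpha_1+\alpha_2\propto Q_1+Q_2+Q_3$, and $\alpha_1+\alpha_2$ is a factor of the degeneracy condition $D_0$ of Ref.~\cite{KNY}.

\section{Proca-Nuevo in the metric-affine formalism}\label{sec:PN}

By a \emph{covariantization} of EPN we mean a family of degenerate theories, labelled by $M$, with two properties.
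Each reduces to the form~\eqref{eq:metric} with some function $U_M$.
As $M\to\infty$, the function $U_M$ and its first two $u$-derivatives tend to those of $U_{\rm EPN}$ plus a flat-space total derivative.

By Sec.~\ref{sec:reduction}, this definition allows the couplings $G_4(X)R$ and $f(X)G^{ab}A_aA_b$.
It also allows any algebraic dependence on torsion and non-metricity for which the connection can be integrated out.
Theories in the metric formalism with these couplings are included.

\subsection{The Lagrangian}

Let $\beta_3=d_3=0$, with $\beta_0$, $\beta_1$, $\beta_2$, $d_1$ and $d_2$ arbitrary.
We introduce an auxiliary Lorentz matrix $W$ and two auxiliary scalars $r_1$ and $r_2$.
With a subscript $X$ denoting a derivative, define
\begin{gather}
b=-\tfrac12(\beta_2+d_2)_X,\qquad \gamma=\beta_2/M^2,\qquad \Theta=1+\tfrac12\gamma A^2,\\
\lambda=\beta_1+\beta_2r_1,\qquad \chi=\beta_2r_2-b\,A\cdot y,\qquad \Omega=\lambda W,\qquad \Pi=\Omega+\chi g .
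\end{gather}
We propose the projective-invariant Lagrangian
\begin{align}
L=\frac{M^2}{2}R+\Pi_s\cdot\cA+\frac{(\Pi_sA)^2}{4M^2}+\tr\Omega+\frac12\Omega\cdot F-\frac{\beta_2}{4}F\cdot F
+\frac{\beta_2}{2}\left(r_2^2-r_1^2\right)+L_0+L_b, \label{eq:new}
\end{align}
where
\begin{align}
L_0&=\beta_0-2\beta_2+(d_1-\beta_2)_X\,A\cdot y,\\
L_b&=-b\,yFA+\frac{b}{\Theta}\left[1-\frac{b\,(A^2)^2}{4M^2}\right]y^2
+\frac{b}{M^2\Theta}\left[(A\Omega A)(A\cdot y)-\frac{A^2}{2}A\Omega y\right].
\end{align}
Note that $L_b$ vanishes when $\beta_2+d_2$ is constant.

The connection enters quadratically and can be integrated out exactly (Appendix~\ref{app:contact}).
The result is $L=M^2\Rg/2+\hat U$, with
\begin{align}
\hat U&=V+\frac{\beta_2}{2}\left(r_2^2-r_1^2\right),\notag\\
V&=\tr\Omega+\Pi\cdot u-\frac{A^2}{4M^2}\langle\Pi_s,\Pi_s\rangle-\frac{\beta_2}{4}F\cdot F+L_0+L_b. \label{eq:Uhat}
\end{align}
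Regard $V$ as a function of $A$, $u$, $\chi$ and an unconstrained matrix $\Omega$, and put $\cE=\partial V/\partial\Omega$.
Then $\hat U$ is stationary with respect to the auxiliary fields when
\begin{align}
\cE W^T\ \text{is symmetric},\qquad r_1=W\cdot\cE,\qquad r_2=-\partial V/\partial\chi. \label{eq:aux}
\end{align}
At $M=\infty$, and also at $A=0$, we have $\cE=g+u$.
The solution is then the polar decomposition~\eqref{eq:polar}, with $r_1=\tr\cX$ and $r_2=-\tr u$.
By the implicit function theorem it continues smoothly to finite $M$ and $A$.
We work on this branch, wherever $\Theta\neq0$ and Eqs.~\eqref{eq:aux} remain nondegenerate.
This region contains any compact subset of the domain of the polar decomposition once $M$ is large enough.
We denote the stationary value of $\hat U$ by $U_M$.

\begin{theorem}\label{th:exist}
The theory~\eqref{eq:new} is degenerate for every $M$ and every choice of $\beta_0$, $\beta_1$, $\beta_2$, $d_1$ and $d_2$.
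It is a covariantization of the EPN Lagrangian~\eqref{eq:EPN} with $\beta_3=d_3=0$.
\end{theorem}

We first check the limit.
As $M\to\infty$,
\begin{align}
U_M\to\beta_1\tr\cX+\frac{\beta_2}{2}\left[(\tr\cX)^2-(\tr u)^2-\frac12F\cdot F\right]
-b\left[(A\cdot y)\tr u+yFA-y^2\right]+L_0. \label{eq:limit}
\end{align}
On the other hand, $\tr(\cX^2)=4+2\tr u+u\cdot u$ and $u\cdot u=F\cdot F/2+(\tr u)^2-2e_2(u)$, so that
\begin{align}
e_2(\cX)=\frac12\left[(\tr\cX)^2-(\tr u)^2-\frac12F\cdot F\right]+e_2(u)-\tr u-2 .
\end{align}
In flat spacetime, integration by parts turns $(d_1-\beta_2)\tr u$ into $(d_1-\beta_2)_XA\cdot y$.
It also turns $(\beta_2+d_2)e_2(u)$ into the term of Eq.~\eqref{eq:limit} proportional to $b$.
The limit therefore equals $U_{\rm EPN}$ up to a total derivative.

\subsection{Proof of degeneracy}\label{sec:proof}

The kinetic matrix at a point depends continuously on the values of $\beta_2$ and $b$, and degeneracy is a closed condition.
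We may therefore assume that $\beta_2\neq0$ and $\rho\neq0$, where
\begin{align}
\nu=b/\beta_2,\qquad \rho=1+\nu A^2 .
\end{align}
Define $\tilde u=u+\nu\,y\otimes A$ and $\tilde F=\tilde u-\tilde u^T$, and for any matrix $B$ let
\begin{align}
j(B)\coloneqq BA+\gamma\left[A^2B_sA-(ABA)A\right].
\end{align}
Using $\lambda$ and $\chi$ in place of $r_1$ and $r_2$, we can write (Appendix~\ref{app:rewrite})
\begin{align}
\hat U={}&\tr\Omega+\Pi\cdot\tilde u-\frac{\beta_2}{4}\tilde F\cdot\tilde F-\frac{A^2}{4M^2}\langle\Pi_s,\Pi_s\rangle
+\frac{\chi^2-(\lambda-\beta_1)^2}{2\beta_2}\notag\\
&+\frac{\nu}{\Theta}\left[\frac{\beta_2}{2}(1+\rho)\,y^2-j(\Omega)\cdot y\right]+L_0. \label{eq:Unu}
\end{align}
The term $L_0$ is at most linear in $u$ and plays no role below.

Under the variation~\eqref{eq:K} we have $\delta y=\eta\,t$, with $\eta=v\cdot A-AHA$.
Thus $\delta\tilde u=t\otimes\tilde v+Z_tH$, where $\tilde v=v+\nu\eta A$, and
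\begin{align}
\tilde\eta\coloneqq\tilde v\cdot A-AHA=\rho\,\eta .
\end{align}
Since $\rho\ne0$, we can use $(H,\tilde v)$ as the variables.
We look for a null direction with $\delta W=0$.
It must satisfy two sets of conditions.

\emph{(i) The equations for $H$ and $\tilde v$.}
These are Eqs.~\eqref{eq:null} with
\begin{align}
P=\delta\Pi-\beta_2\,\delta\tilde F+\rho^{-1}\delta p\otimes A,\qquad
p\coloneqq\frac{\nu}{\Theta}\left[\beta_2(1+\rho)\,y-j(\Omega)\right]. \label{eq:P}
\end{align}
They involve $\delta p$ only through $t\cdot\delta p$, because $J_t(\delta p\otimes A)_s=-(t\cdot\delta p)A\otimes A$.

\emph{(ii) The linearized auxiliary equations.}
Let
\begin{align}
I(B)\coloneqq B\cdot\delta\tilde u-\frac{A^2}{2M^2}\langle\delta\Pi_s,B_s\rangle .
\end{align}
Then, for every antisymmetric matrix $\vartheta$, we need
\begin{align}
I(\vartheta W)=\frac{\nu\eta}{\Theta}\,t\cdot j(\vartheta W),\qquad
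I(W)=\frac{\nu\eta}{\Theta}\,t\cdot j(W)+\frac{\delta\lambda}{\beta_2},\qquad
I(g)=-\frac{\delta\chi}{\beta_2}. \label{eq:linaux}
\end{align}

We build the solution from two pieces.
With $S\coloneqq W_s$, the first is
\begin{gather}
\delta\lambda_1=\beta_2t^2,\qquad \delta\chi_1=-\beta_2\,tWt,\notag\\
\tilde v_1=tW-\tfrac12\gamma A^2(\tr S)\,t,\qquad H_1=\gamma\left(J_tS-\tfrac12g\tr J_tS\right). \label{eq:piece1}
\end{gather}
It satisfies (i) with $t\cdot\delta p=0$.
Indeed,
\begin{align}
t^aP_{ab}=\beta_2\left[t^2\,tW-(tWt)\,t-t^2\tilde v_1+(t\cdot\tilde v_1)\,t\right]_b=0,
\end{align}
and the equation for $H$ is the identity~\eqref{eq:G1}, because $\delta\Pi_{1s}=\beta_2[t^2S-(tSt)g]$.

The essential step is the evaluation of $I_1(B)$.
The symmetric part of a Lorentz matrix obeys an algebraic relation of the Rainich type~\cite{Rainich}.
As shown in Appendix~\ref{app:Rainich}, for $B=W$, $\vartheta W$ or $g$ this relation gives
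\begin{align}
B\cdot Z_tH_1=\gamma\langle J_tS,J_tB_s\rangle
=\frac{\gamma A^2}{2}\left[t^2\langle S,B_s\rangle+(tSt)\tr B+(\tr S)\,tBt\right]. \label{eq:key}
\end{align}
Since $\langle g,B_s\rangle=-\tr B$, the first two terms are exactly $A^2\langle\delta\Pi_{1s},B_s\rangle/(2M^2)$.
The third cancels against the second term of $\tilde v_1$.
For these $B$ we therefore have
\begin{align}
I_1(B)=tBW^Tt,\qquad\text{that is,}\qquad I_1(\vartheta W)=0,\quad I_1(W)=t^2,\quad I_1(g)=tWt. \label{eq:I1}
\end{align}
Moreover $AH_1A=\gamma[(t\cdot A)ASA-A^2\,tSA-\frac12A^2(t\cdot A)\tr S]$, which gives $\tilde\eta_1=t\cdot j(W)$.
If $b=0$, the first piece is already the required null direction.

The second piece is
\begin{align}
\delta\lambda_2=0,\qquad \delta\chi_2=-\beta_2\,t\cdot A,\qquad \tilde v_2=A,\qquad
H_2=-\gamma\left(A\otimes A-\tfrac12A^2g\right).
\end{align}
It satisfies (i) with $t\cdot\delta p=\rho\beta_2t^2$.
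The first equation follows by substitution, and the second is the identity~\eqref{eq:G2}.
From $H_2A=-\gamma A^2A/2$ we find
\begin{align}
Z_tH_2=-\gamma(t\cdot A)\left(A\otimes A-\tfrac12A^2g\right)+\tfrac12\gamma A^2(t\otimes A+A\otimes t),
\end{align}
and hence, for every matrix $B$,
\begin{align}
I_2(B)=t\cdot j(B),\qquad \tilde\eta_2=\Theta A^2. \label{eq:I2}
\end{align}

Now add the first piece to $\varphi$ times the second, with
\begin{align}
\varphi=\frac{\nu}{\Theta}\,t\cdot j(W).
\end{align}
For the sum, $\tilde\eta=(1+\nu A^2)\,t\cdot j(W)$, so that $\eta=t\cdot j(W)$ and $\nu\eta/\Theta=\varphi$.
The definition of $p$ in Eq.~\eqref{eq:P} gives
\begin{align}
t\cdot\delta p=\frac{\nu}{\Theta}\left[\beta_2(1+\rho)t^2\eta-\beta_2t^2\,t\cdot j(W)\right]=\rho\beta_2t^2\varphi ,
\end{align}
which is the value required by (i).
Equations~\eqref{eq:linaux} follow from Eqs.~\eqref{eq:I1} and~\eqref{eq:I2}, together with $j(g)=A$.
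Finally, $\lambda$ is a function of $A$ and $u$, and $\delta\lambda=\beta_2t^2\neq0$.
Hence $\delta u\neq0$, and the null direction is not a gauge direction.
This proves Theorem~\ref{th:exist}. \hfill$\square$

The null direction has a metric component, unlike the candidate tested in Ref.~\cite{EPN}.
Equation~\eqref{eq:key} explains why a local counterterm is enough.
Along the null direction, graviton exchange loses its $1/t^2$ pole and becomes a contact interaction.

At $A=u=0$, the kinetic matrix is that of Einstein gravity plus $(\beta_1+2\beta_2)F\cdot F/8$ (see Appendix~\ref{app:Delta}).
Choose $\beta_1+2\beta_2<0$ there, and choose $\beta_0$ so that the vacuum energy vanishes and the squared mass is positive.
The linearized theory is then Einstein-Proca, with five healthy modes.
Nearby, the rank of $\cK_t$ cannot drop, so there is exactly one non-gauge null direction and the counting of Sec.~\ref{sec:kin} applies.

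\subsection{Obstruction for the cubic operators}\label{sec:nogo}

\begin{theorem}\label{th:nogo}
The EPN Lagrangian~\eqref{eq:EPN} has a covariantization if and only if $\beta_3=0$ and $d_3\,e_3(u)$ is a flat-space total derivative, as it is for constant $d_3$.
\end{theorem}

\emph{Proof.}
Sufficiency is Theorem~\ref{th:exist}.
For necessity, fix $A\neq0$ and let $u$ range over a neighbourhood of zero.
A first-order total derivative is a linear combination of minors of $u$ with $A$-dependent coefficients~\cite{BCO}.
The limit of $U_M$ thus has the form
\begin{align}
U_\infty=\sum_{n=1}^3\beta_ne_n(\cX)+c_4[u,u,u,u]+[c,u,u,u]+(\text{minors of order}\le2),
\end{align}
where $c_4$ is a number, $c$ is a matrix, and
$[B_1,B_2,B_3,B_4]\coloneqq\epsilon^{abcd}\epsilon^{a'b'c'd'}B_{1aa'}B_{2bb'}B_{3cc'}B_{4dd'}$.
We will show that $\beta_3$, $c_4$ and $c$ vanish.
This is enough, because $c=0$ says that $d_3e_3(u)$ cancels the cubic part of a total derivative, and that part is itself a total derivative.

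\emph{Step 1: the graviton pole must cancel.}
Let $a_M(t)$ be the $4\times4$ matrix of the form $v\mapsto U_M''(t\otimes v,t\otimes v)$.
By Sec.~\ref{sec:EPN}, $a_\infty$ annihilates $\bar v\coloneqq tW$.
Its adjugate is therefore $\adj a_\infty=\Delta(t)\,\bar v\otimes\bar v$.
The factor $\Delta$ is a polynomial in $t$, since the components of $\bar v$ are independent linear forms.
Let $P=U_\infty''(t\otimes\bar v,\,\cdot\,)$ and $J=J_tP_s$.
Then $Jt=-(tPt)A=0$.

For timelike $t$, fix the gauge by $Ht=0$.
On such tensors $\cG_t$ is invertible, and $J\cdot\cG_t^{-1}J=\langle J,J\rangle/t^2$.
Eliminate $H$ from $\cK_t$ and set the determinant of the remaining $4\times4$ matrix to zero.
For large $M$ this gives
\begin{align}
M^2\det a_M(t)\ \longrightarrow\ -\Delta(t)\,\frac{\langle J,J\rangle}{t^2}.
\end{align}
The left-hand side is a polynomial of degree eight in $t$, and hence so is its limit.
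It follows that $\Delta\langle J,J\rangle=0$ for null $t$.

Both factors are analytic in $t$ and $u$, and Appendix~\ref{app:Delta} shows that $\Delta$ does not vanish identically for null $t$.
Hence $\langle J,J\rangle=0$ on the light cone.
Take $t$ null with $t\cdot A\neq0$.
Since $Jt=0$, the quantity $\langle J,J\rangle$ is the squared norm of the traceless part of $J$ in the spacelike plane orthogonal to $t$ and $A$.
That part must vanish.
If $m$ is a complex null vector in this plane, then $Z_t(m\otimes m)=(t\cdot A)\,m\otimes m$, and we conclude that
\begin{align}
U_\infty''(t\otimes tW,\ m\otimes m)=0. \label{eq:TT}
\end{align}

\emph{Step 2: solving Eq.~\eqref{eq:TT}.}
By Eq.~\eqref{eq:grad}, the operator $e_n(\cX)$ contributes $e_n''(\cX)(t\otimes t,\,m\otimes Wm)$ to this condition.
At fixed $W$ we have $u=\cX W-g$.
Equation~\eqref{eq:TT} is thus a polynomial identity in the symmetric matrix $\cX$, and each degree vanishes separately.

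The quadratic part is proportional to $c_4[\cX W,\cX W,t\otimes tW,m\otimes m]$.
Take $W=g$ and $\cX=x\otimes x+x'\otimes x'$, where $x$, $x'$, $t$ and $m$ form a basis.
This gives $c_4=0$.

For $\cX=x\otimes x$, the linear part is a combination, with nonzero numerical coefficients, of
\begin{align}
\beta_3\,[g,\ x\otimes x,\ t\otimes t,\ m\otimes Wm]\qquad\text{and}\qquad
[c,\ x\otimes xW,\ t\otimes tW,\ m\otimes m]. \label{eq:two}
\end{align}
First let $x$ be a real unit vector orthogonal to $t$ and $A$.
Then $*(x\wedge t\wedge m)$ is a nonzero multiple of $t$, so the first expression vanishes.
The second gives
\begin{align}
(tc)\cdot *(xW\wedge tW\wedge m)=0 .
\end{align}
As $W$ varies, the bivectors $xW\wedge tW$ span all bivectors, because this real representation of the Lorentz group is irreducible.
The real vector $tc$ is therefore proportional to $m$, and so it is zero.
The allowed null vectors $t$ span the whole space, and hence $c=0$.

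Next let $x$ be null, with $x\cdot m=0$ and $x\cdot t\neq0$.
The first expression in Eq.~\eqref{eq:two} is then proportional to $\beta_3(x\cdot t)^2\,mWm$.
Since $mWm\neq0$ for generic $W$, we obtain $\beta_3=0$. \hfill$\square$

\section{Conclusions}\label{sec:concl}

We have extended the analysis of metric-affine vector-tensor theories from quadratic order to all orders in the derivative of the vector field.
Degeneracy is decided by the $8\times8$ form~\eqref{eq:Kred}, without solving for the connection.
Every projective-invariant function of $A_a$ and $\nabla_aA_b$ passes this test.
For the quadratic theory built from $\cA_{ab}$, the complete condition is Eq.~\eqref{eq:Qcond}.

We have also coupled extended Proca-Nuevo theory to dynamical gravity without losing its constraint.
The Lagrangian~\eqref{eq:new} does so exactly for all operators up to the quadratic ones, with arbitrary coefficient functions.
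The cubic operators leave a graviton pole that no first-derivative counterterm can remove.

Two limitations should be noted.
Theorem~\ref{th:nogo} does not cover curvature couplings whose coefficients contain derivatives of the vector field, such as $G_5(X)G^{ab}D_aA_b$.
If the cubic operators can be covariantized at all, couplings beyond those allowed here are needed.
In addition, degeneracy controls the number of modes but not their stability away from the vacuum.
It would be interesting to study the cosmological and black hole solutions of the theory~\eqref{eq:new} from this point of view.

\appendix

\section{Identities used in Sec.~\ref{sec:PN}}

\subsection{The linearized Einstein operator}

For any symmetric $S$ we have $(J_tS)t=-(tSt)A$.
The definition of $\cG_t$ then gives
\begin{align}
\cG_t(J_tS)=t^2J_tS-(tSt)J_tg+(\tr J_tS)(t\otimes t-t^2g).
\end{align}
Using $\cG_tg=2(t\otimes t-t^2g)$, we obtain
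\begin{align}
\cG_t\left(J_tS-\tfrac12g\tr J_tS\right)=J_t\left[t^2S-(tSt)g\right]. \label{eq:G1}
\end{align}
In the same way,
\begin{align}
\cG_t\left(A\otimes A-\tfrac12A^2g\right)=t^2A\otimes A+(t\cdot A)J_tg. \label{eq:G2}
\end{align}

\subsection{The Rainich relation}\label{app:Rainich}

For symmetric $S$ define
\begin{align}
\cR(S)\coloneqq S^2-\tfrac12(\tr S)S-\tfrac14\langle S,S\rangle g .
\end{align}
This matrix is traceless, and it is unchanged when a multiple of $g$ is added to $S$.
The characteristic polynomial of $W\in SO(1,3)$ is palindromic, so the Cayley-Hamilton theorem reads
\begin{align}
W^2+W^{-2}-(\tr W)(W+W^{-1})+e_2(W)\,g=0 .
\end{align}
Since $W^{-1}=W^T$, this says that $\cR(W_s)$ is proportional to $g$, and hence zero.
Therefore
\begin{align}
\cR(\lambda W_s+\chi g)=0\qquad\text{for all }\lambda,\ \chi\text{ and }W. \label{eq:Rainich}
\end{align}
For an arbitrary symmetric $S$, expanding the square gives
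\begin{align}
\langle J_tS,J_tS\rangle
&=(t\cdot A)^2\langle S,S\rangle+2A^2\,tS^2t-4(t\cdot A)\,tS^2A+2(t\cdot A)(\tr S)\,tSA\notag\\
&=A^2\left[(\tr S)\,tSt+\tfrac12t^2\langle S,S\rangle\right]+2A^2\,t\cR(S)t-4(t\cdot A)\,t\cR(S)A .
\end{align}
The last two terms vanish on the family~\eqref{eq:Rainich}.
Differentiating with respect to $\lambda$, $W$ and $\chi$ at $\lambda=1$, $\chi=0$ yields Eq.~\eqref{eq:key} for $B=W$, $\vartheta W$ and $g$, respectively.

\subsection{Integrating out the connection}\label{app:contact}

In Eq.~\eqref{eq:new} the non-metricity has no source, so it vanishes up to the projective mode.
In this subsection let $S=\Pi_s$.
The contorsion appears as $M^2\cQ(C)/2+S^{ab}C_{abc}A^c$, which is stationary at
\begin{align}
C_{abc}=-\frac{1}{M^2}\left(S_{ab}A_c-S_{ac}A_b+g_{ab}\tau_c-g_{ac}\tau_b\right),\qquad
\tau=\tfrac12\left[SA-(\tr S)A\right].
\end{align}
The stationary value is
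\begin{align}
-\frac{1}{2M^2}\left[A^2\langle S,S\rangle+(\tr S)\,ASA-\tfrac32(SA)^2\right]
=-\frac{A^2\langle S,S\rangle+(SA)^2}{4M^2},
\end{align}
where we used $A\cR(S)A=0$.
Adding the explicit term $(SA)^2/(4M^2)$ of Eq.~\eqref{eq:new} gives Eq.~\eqref{eq:Uhat}.

\subsection{Equivalence of Eqs.~\eqref{eq:Uhat} and~\eqref{eq:Unu}}\label{app:rewrite}

We have $\Pi\cdot\tilde u=\Pi\cdot u+\nu\,y\Omega A+\nu\chi\,A\cdot y$, and
\begin{align}
-\frac{\beta_2}{4}\tilde F\cdot\tilde F&=-\frac{\beta_2}{4}F\cdot F-b\,yFA-\frac{b\nu}{2}\left[A^2y^2-(A\cdot y)^2\right],\\
\nu\chi\,A\cdot y+\frac{\chi^2}{2\beta_2}&=\frac{\beta_2}{2}r_2^2-\frac{b\nu}{2}(A\cdot y)^2,\\
\nu\,y\Omega A-\frac{\nu}{\Theta}\,j(\Omega)\cdot y&=\frac{b}{M^2\Theta}\left[(A\Omega A)(A\cdot y)-\frac{A^2}{2}A\Omega y\right].
\end{align}
The terms in $(A\cdot y)^2$ cancel.
The coefficient of $y^2$ is
\begin{align}
\frac{b(1+\rho)}{2\Theta}-\frac{b\nu A^2}{2}=\frac{b}{\Theta}\left[1-\frac{b\,(A^2)^2}{4M^2}\right],
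\end{align}
in agreement with $L_b$.

\section{The factor $\Delta$ of Sec.~\ref{sec:nogo}}\label{app:Delta}

Minors are affine along rank-one directions, so they do not contribute to $a_\infty$.
We may therefore replace $U_\infty$ by
\begin{align}
Y=\sum_{n=1}^3\beta_n\left[e_n(\cX)-e_n(g+u)\right].
\end{align}
By Eq.~\eqref{eq:grad}, both $Y$ and its gradient vanish for symmetric $u$.
Expand around $W=g$ and $\cX^a{}_b={\rm diag}(s_0,s_1,s_2,s_3)$.
The quadratic part of $Y$ depends only on $F$, and reflections of the axes show that it is diagonal in the components $F_{ab}$.

To find the coefficients, let $W$ be a rotation by a small angle $\theta$ in the $ab$ plane, and let $c$ and $d$ label the other two axes.
The $ab$ block of $g+u$ keeps its determinant, while its trace becomes $(s_a+s_b)\cos\theta$.
Also $|F_{ab}|=(s_a+s_b)|\theta|$ to first order.
The same computation applies to a boost.
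We obtain
\begin{align}
Y=\frac12\sum_{a<b}\frac{\beta_1+\beta_2(s_c+s_d)+\beta_3s_cs_d}{s_a+s_b}\,F_{ab}F^{ab}+\cdots .
\end{align}
At $u=0$ this is $(\beta_1+2\beta_2+\beta_3)F\cdot F/8$.

For $s_1=s_2=s_3=s$, it is the Maxwell Lagrangian in an isotropic medium, so that
\begin{gather}
\Delta\propto k_E\left(k_Et_0^2-k_Bt_it_i\right)^2,\notag\\
k_E=\frac{\beta_1+2\beta_2s+\beta_3s^2}{s_0+s},\qquad
k_B=\frac{\beta_1+\beta_2(s_0+s)+\beta_3s_0s}{2s}.
\end{gather}
Since $\beta_1$, $\beta_2$ and $\beta_3$ do not all vanish, $k_E\neq0$ for generic $s$.
Then $k_B$ is an affine function of $s_0$ and $k_E$ is not, so $k_E\neq k_B$ for generic $s_0$.
For such backgrounds, which occur arbitrarily close to $u=0$, $\Delta$ is nonzero on the light cone.

\end{document}
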